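\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definitions}[para]{Definitions}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\newtheorem{claim}[equation]{}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\numberwithin{equation}{para}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\CC{{\mathbb C}}
\newcommand\HH{{\mathbb H}}
\newcommand\Qbar{\overline{\mathbb Q}}
\newcommand\SL{{\rm SL}_2}
\newcommand\PSL{{\rm PSL}_2}
\newcommand\PGL{{\rm PGL}_2}
\newcommand\cA{{\mathcal A}}
\newcommand\cL{{\mathcal L}}
\newcommand\cR{{\mathcal R}}
\newcommand\cU{{\mathcal U}}
\DeclareMathOperator{\trace}{trace}
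\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Monodromies and number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Only finitely many closed hyperbolic $3$-manifolds with integral traces, and with trace field of a given degree, arise by Dehn filling of once-punctured torus bundles. No restriction is placed on the monodromy, the slope or the volume. The proof rests on a bound for the size of a cycle of $S$-integral points under the Markoff moves, uniform over all the surfaces $x^2+y^2+z^2-xyz=\mu$. For an unfilled bundle with primitive monodromy, the degree of the trace field is shown to be at least a fixed positive power of the length of the monodromy.
\end{abstract}

\maketitle

\section{Introduction}

The theme of this paper is that a complicated monodromy forces a hyperbolic $3$-manifold to have a large trace field. I begin with some definitions and with what was previously known.

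\begin{definitions}\label{defs}
Let $M=\HH^3/\Gamma$ be an orientable hyperbolic $3$-manifold of finite volume. Its {\it trace field} is the number field generated by the traces of the matrices in $\SL(\CC)$ that represent elements of $\Gamma$. Let $S$ be a finite set of rational primes. An algebraic number is an {\it $S$-integer} if it is integral over $\ZZ[1/p:p\in S]$, and $M$ has {\it $S$-integral traces} if all these traces are $S$-integers.

An orientable once-punctured torus bundle has a monodromy $\phi\in\SL(\ZZ)$. If $\phi$ is {\it hyperbolic}, meaning that $|\trace\phi|>2$, then $\pm\phi$ is conjugate in $\SL(\ZZ)$ to a positive word in
$$L=\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad R=\begin{pmatrix}1&0\\1&1\end{pmatrix}$$
that involves both letters. The number of letters in this word is the {\it length} of $\phi$. I will call $\phi$ {\it primitive} if neither $\phi$ nor $-\phi$ is a proper power in $\SL(\ZZ)$.
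\end{definitions}

Two kinds of finiteness theorem are known in this area. Those of the first kind assume a bound on volume. Hodgson observed that only finitely many Dehn fillings of a fixed one-cusped manifold have trace field of a given degree; see Long and Reid \cite{LR}. Jeon \cite{Jeon} extended this to all manifolds of bounded volume.

Those of the second kind assume arithmeticity. Bowditch, Maclachlan and Reid \cite{BMR} proved that the arithmetic bundles with a given punctured fibre form finitely many cyclic commensurability classes. Cheetham-West, Lee and Miller \cite{CLM} have recently done the same for closed fibres. Zevenbergen \cite{Zev} has shown that the closed arithmetic hyperbolic $3$-manifolds of bounded rank form finitely many commensurability classes, removing a hypothesis from a theorem of Biringer and Souto \cite{BS}. Arithmeticity supplies a bound for the Galois conjugates of the traces, about which the geometry says nothing.

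This leaves the question whether, among manifolds built from a fixed fibre, bounded degree implies finiteness when there is neither a volume bound nor an arithmeticity hypothesis. I know of no earlier result on this question for any fibre. Here it is treated for the once-punctured torus.

\begin{TheoremA}
Let $D$ be a positive integer and $S$ a finite set of primes. Consider all closed hyperbolic $3$-manifolds obtained by Dehn filling of orientable once-punctured torus bundles. Up to isometry, only finitely many of them have $S$-integral traces and a trace field of degree at most $D$.
\end{TheoremA}

This reappears below as Theorem \ref{thmA}. The manifolds considered have unbounded volume, and they include all hyperbolic double branched covers of closed $3$-braids. The hypothesis on traces holds automatically, with $S=\emptyset$, when the manifold is not Haken. In particular it holds unless the filling slope meets the boundary of the fibre in $1$, $2$ or $4$ points (Corollary \ref{nonhaken}).

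Behind Theorem A is a Diophantine statement about the polynomial automorphisms
$$\cL(x,y,z)=(x,\,z,\,xz-y)\qquad\text{and}\qquad\cR(x,y,z)=(z,\,y,\,yz-x),$$
which preserve the function $\mu=x^2+y^2+z^2-xyz$. By a {\it torsion trace} I will mean a number $\zeta+\zeta^{-1}$ with $\zeta$ a root of unity.

\begin{TheoremB}
For each $D$ and $S$ there is a natural number $N$ for which the following holds. Let $P_0,P_1,\ldots,P_\ell=P_0$ be triples of $S$-integers in a number field of degree at most $D$. Suppose that each $P_{t+1}$ is obtained from $P_t$ by applying $\cL$ or $\cR$, that both maps are used, and that no coordinate of any $P_t$ is a torsion trace. Then there are at most $N$ distinct triples among the $P_t$.
\end{TheoremB}

This is Theorem \ref{thmB}. The essential point is that $N$ depends neither on $\mu$ nor on the sequence of moves.

For the bundles themselves no integrality hypothesis is needed, and the answer is quantitative.

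\begin{TheoremC}
There is an absolute constant $\kappa$ such that if a hyperbolic once-punctured torus bundle has primitive monodromy of length $\ell$, and trace field of degree $D$, then $\ell\le D^\kappa$.
\end{TheoremC}

This is Theorem \ref{thmC}. Such a bundle has an ideal triangulation with $\ell$ tetrahedra \cite{FH}, so its volume is bounded by a polynomial in $D$. Every hyperbolic bundle is commensurable with one whose monodromy is primitive. Since the groups have three generators, the invariant trace field has index at most $8$ in the trace field \cite[Section 3.3]{MR}. Hence the once-punctured torus bundles with trace field of bounded degree form finitely many commensurability classes.

The plan of the proof of Theorem A has a parallel in Shalen's work on Margulis numbers \cite{Shalen}. Shalen uses a finiteness theorem for $S$-integers to confine the characters of pairs of short generators to finitely many lines in the character variety $\CC^3$ of the free group of rank two. He then treats each line by an argument modelled on that of Long and Reid. The proof here has two analogous steps, with invariance under a monodromy in place of the bound on displacement. Each step needs a different proof in this setting.

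The first step occupies Sections \ref{walks}--\ref{cycles}. Section \ref{walks} adapts a lemma of Bowditch \cite{Bow}, extended to all $\mu$ by Tan, Wong and Zhang \cite{TWZ}, to an arbitrary absolute value. It bounds certain traces in terms of $\mu$. For unfilled bundles, where $\mu=0$, this already gives finiteness, though not Theorem C. For fillings the height of $\mu$ may be large. In that case $S$-integrality provides one absolute value that carries a definite fraction of the height. At this absolute value the small traces form an edge path of the kind used by Floyd and Hatcher \cite{FH}, and along the path the trace identities become a contraction. Liouville's inequality then turns approximate repetitions into exact ones. Exploiting a single bad place in this way is familiar in arithmetic dynamics, for example from the work of Benedetto \cite{Ben} and Ingram \cite{Ing}. Long strings of equal moves need a separate argument, given in Section \ref{runs}.

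Theorem C is proved in Section \ref{unfilled}. The method is an interpolation determinant in the manner of Bombieri and Pila \cite{BP}, used to count points of small height in one field as in Masser's paper \cite{Mas}. The second step of the proof of Theorem A is carried out in Sections \ref{curves} and \ref{final}.

Two things are not achieved here. The method does not apply to fibres of higher complexity. I also do not know whether the hypothesis on traces in Theorem A can be dropped for the remaining slopes. Dropping it from Theorem B would be an analogue of the uniform boundedness conjecture of Morton and Silverman \cite{MS}.

\section{Preliminaries}

\begin{para}\label{heights}
An {\it absolute value} on $\Qbar$ will always extend the usual absolute value of $\QQ$ or a $p$-adic one, and will be said to lie over $\infty$ or $p$ accordingly. The height of an element $\alpha$ of a number field $E$ is $h(\alpha)=\sum_vd_v\log\max(1,|\alpha|_v)$, where $d_v=[E_v:\QQ_v]/[E:\QQ]$. The following standard facts \cite[Chapter 1]{BG} will be used freely.

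We have $h(\alpha^n)=|n|h(\alpha)$ and $h(\alpha\beta)\le h(\alpha)+h(\beta)$. The number $\alpha+\beta$ and the roots of $X^2-\alpha X+\beta$ have height at most $h(\alpha)+h(\beta)+\log2$. If $\alpha\ne0$ has degree at most $D$, then $\bigl|\log|\alpha|\bigr|\le Dh(\alpha)$ for every absolute value (Liouville's inequality). Only finitely many algebraic numbers have bounded height and degree (Northcott's theorem).

If $\alpha\neq0$ has degree at most $D$ and is not a root of unity, then
\begin{equation}\label{dob}
h(\alpha)\ge 1/(CD^2)
\end{equation}
for an absolute constant $C$. This is a weak form of Dobrowolski's theorem \cite{Dob}.

Finally, the weights $d_v$ over a given place of $\QQ$ have sum $1$. So if $\alpha$ is an $S$-integer of positive height, there is an absolute value over $S\cup\{\infty\}$ with
\begin{equation}\label{oneplace}
\log|\alpha|\ge h(\alpha)/(|S|+1).
\end{equation}
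\end{para}

\begin{proposition}\label{baker}
Given $D$ and $S$, there is a constant $C$ with the following property. If $\alpha\ne0$ has degree at most $D$ and is not a root of unity, and $|\cdot|$ lies over $S\cup\{\infty\}$, then
$$\log|\alpha^k-1|\ge-C(1+h(\alpha))\log k\qquad\text{for all }k\ge2.$$
\end{proposition}

\begin{proof}
We may assume that $|\alpha^k-1|<1/2$. In the archimedean case there is an integer $m$ with $|m|\le k+1$ such that $\Lambda=k\log\alpha-m\pi i$ satisfies $0<|\Lambda|\le2|\alpha^k-1|$, the logarithm being the principal one. The theorem of Baker and W\"ustholz \cite{BW}, applied to $\alpha$ and $-1$, gives
$$\log|\Lambda|\ge-C(D)\max(1,h(\alpha),|\log\alpha|)\log(k+1).$$
As $|\log\alpha|\le\pi+1$, the assertion follows.

If $|\cdot|$ lies over $p\in S$, then $|\alpha|=1$. Since $\QQ_p$ has only finitely many extensions of degree at most $D$, there is an $e>0$, depending only on $p$ and $D$, with $|\alpha^e-1|<p^{-1/(p-1)}$. Then $|\alpha^k-1|\ge|\alpha^{ek}-1|=|k|\,|\alpha^e-1|\ge|\alpha^e-1|/k$. Now apply Liouville's inequality to $\alpha^e-1$.
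\end{proof}

\begin{para}\label{tracefunctions}
Let $F$ be the free group on $\xi$ and $\eta$, set $c=\xi\eta\xi^{-1}\eta^{-1}$, and identify the abelianization of $F$ with $\ZZ^2$. By a theorem of Nielsen, every basis of $\ZZ^2$ lifts to a basis of $F$, and the primitive elements of $F$ lying over a primitive vector $v$ form one conjugacy class. A representation $\rho$ of $F$ in $\SL$ of an algebraically closed field therefore assigns a trace $f(v)=f(-v)$ to each primitive vector. I will call $f$ a {\it trace function}. For any basis $(a,b)$ of $\ZZ^2$, the classical trace identities give
\begin{gather}
f(a+b)+f(a-b)=f(a)f(b),\label{edge}\\
f(a)^2+f(b)^2+f(a+b)^2-f(a)f(b)f(a+b)=\mu,\label{vertex}
\end{gather}
where $\mu=2+\trace\rho(c)$. The representation is irreducible if and only if $\mu\ne4$.

The {\it triple} of $f$ in the basis $(a,b)$ is $(f(a),f(b),f(a+b))$. Every triple occurs, and the trace of every element of $F$ is an integer polynomial in it. Using the standard basis, I will identify complex trace functions with characters of $F$ and with points of $\CC^3$. For $\phi\in\SL(\ZZ)$, the algebraic set of all $f$ with $f\circ\phi=f$ will be written $\Fix(\phi)$.

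If $P$ is the triple of $f$ in the basis $(a,b)$, then by (\ref{edge}) its triples in $(a,b)L=(a,a+b)$ and $(a,b)R=(a+b,b)$ are $\cL(P)$ and $\cR(P)$.
\end{para}

\begin{para}\label{fans}
Define integer polynomials $T_m$ and $U_m$ by
$$T_m(\lambda+\lambda^{-1})=\lambda^m+\lambda^{-m},\qquad U_m(\lambda+\lambda^{-1})=\frac{\lambda^m-\lambda^{-m}}{\lambda-\lambda^{-1}}.$$
For $m\ne0$ the polynomial $U_m$ has degree $|m|-1$ and simple roots. Let $(u,v)$ be a basis, and set $x=f(v)$ and $y_m=f(u+mv)$. By (\ref{edge}) we have $y_{m+1}+y_{m-1}=xy_m$, and so
\begin{equation}\label{cheb}
y_m=U_m(x)y_1-U_{m-1}(x)y_0\qquad(m\in\ZZ).
\end{equation}
If $x=\lambda+\lambda^{-1}\ne\pm2$, we may write $y_m=A\lambda^m+B\lambda^{-m}$. Expanding gives
\begin{equation}\label{twoends}
y_m^2+y_{m+k}^2-(\lambda^k+\lambda^{-k})y_my_{m+k}=-AB(\lambda^k-\lambda^{-k})^2.
\end{equation}
Taking $k=1$ and comparing with (\ref{vertex}), we find that
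\begin{equation}\label{AB}
AB=(x^2-\mu)/(x^2-4).
\end{equation}
\end{para}

\begin{para}\label{bundles}
Let $\cA$ be the group of automorphisms of $F$ that fix $c$. It is the mapping class group of the one-holed torus relative to its boundary. It maps onto $\SL(\ZZ)$, with kernel generated by conjugation by $c$. The mapping torus $M_\theta$ of $\theta\in\cA$ has fundamental group
$$G_\theta=\langle F,s\mid s\gamma s^{-1}=\theta(\gamma)\text{ for }\gamma\in F\rangle,$$
with peripheral basis $s,c$. A Dehn filling adds a relation $s^pc^q=1$, and the filling slope meets the boundary of the fibre in $|p|$ points.

Suppose that $M=\HH^3/\Gamma$ is a finite-volume hyperbolic manifold which is either the interior of $M_\theta$ or a Dehn filling of $M_\theta$. The image $\phi$ of $\theta$ in $\SL(\ZZ)$ is then hyperbolic, since otherwise $M_\theta$ would be a graph manifold. The holonomy of $M$ lifts to $\SL(\CC)$ by \cite[Proposition 3.1.1]{CS}. Choose a lift, and let $f_M$ be the resulting trace function. Its values lie in the trace field, and $f_M\circ\phi=f_M$.

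The image $\Delta$ of $F$ in $\Gamma$ is normal with cyclic quotient, and hence is non-elementary. Its normalizer in $\PSL(\CC)$ is therefore discrete, and contains $\Gamma$ with finite index. A primitive element of $F$ has non-trivial image, because $\Delta$ is not cyclic. This image is loxodromic, because either $M$ is closed or the element is non-peripheral. Thus no value of $f_M$ is a torsion trace.
\end{para}

\section{Walks and absolute values}\label{walks}

This section describes how a trace function that is invariant under a hyperbolic matrix looks at a single absolute value.

\begin{para}\label{walkdef}
Let $\phi\in\SL(\ZZ)$ be hyperbolic of length $\ell$. Choose a positively oriented basis $(a_0,b_0)$ in which $\pm\phi$ is a positive word in $L$ and $R$, and repeat this word periodically in both directions. Multiplying on the right by its letters in turn gives bases $(a_t,b_t)$, for $t\in\ZZ$, with $(\phi a_t,\phi b_t)=\pm(a_{t+\ell},b_{t+\ell})$. I will call this sequence the {\it walk} of $\phi$, and $\{a_t,b_t\}$ its $t$-th {\it rung}. Each move keeps one vector of a rung and replaces the other by their sum.

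A vector that has been replaced never returns, even up to sign. Indeed, if $\{a,b\}$ is followed by $\{a+b,b\}$, then all later vectors are non-negative combinations of $a+b$ and $b$.

A {\it run} is a maximal string of consecutive equal moves. Let $n_i$ be the length of the $i$-th run, and let its {\it pivot} $v_i$ be the vector kept throughout it. The rungs of this run are
$$\{v_i,\;v_{i-1}+mv_i\}\qquad(0\le m\le n_i),$$
and $v_{i+1}=v_{i-1}+n_iv_i$. The rung just before these is $\{v_{i-1},v_i-v_{i-1}\}$, and the one just after is $\{v_{i+1},v_{i+1}+v_i\}$.

Given a trace function $f$, I will write $P_t$ for its triple in the basis $(a_t,b_t)$, and $Q_i$ for its triple in the basis $(v_{i-1},v_i)$.
\end{para}

\begin{para}
Suppose that $f$ takes its values in a field with an absolute value. Set $\omega=2$ in the archimedean case and $\omega=1$ otherwise, so that $|\alpha+\beta|\le\omega\max(|\alpha|,|\beta|)$. A primitive vector $v$ is {\it small} if $|f(v)|\le\omega$, and {\it large} otherwise.
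\end{para}

For the complex numbers, the argument in the next lemma is that of \cite{Bow} and \cite{TWZ}. The function $f$ is not assumed to be invariant.

\begin{lemma}\label{escape}
Suppose that both vectors of some rung are large. Then, on leaving this rung in one of the two directions along the walk, the following hold.
\begin{enumerate}
\item The value of $|f|$ on each new vector exceeds its values on the two vectors of the rung just left.
\item In the non-archimedean case, from the second new vector onward, it equals the product of those two values.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $a+b$ and $a-b$, taken up to sign, the {\it sides} of a rung $\{a,b\}$. They are the new vectors of the two adjacent rungs. Call a side $z$ {\it dominant} if $|f(z)|\ge|f(a)f(b)|/\omega$. By (\ref{edge}), every rung has a dominant side.

Suppose that $a$ and $b$ are large and that $z$ is dominant. Then $|f(z)|>\max(|f(a)|,|f(b)|)$. The adjacent rung containing $z$ is, say, $\{a,z\}$. Both its vectors are large, and its sides are $b$ and another vector $z'$. Since $|f(b)|<|f(z)|<|f(a)f(z)|/\omega$, the side $b$ is not dominant. So $z'$ is dominant, and in the non-archimedean case (\ref{edge}) gives $|f(z')|=|f(a)f(z)|$. The lemma follows by induction.
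\end{proof}

\begin{proposition}\label{smallend}
Suppose that $f\circ\phi=f$. Then every rung of the walk of $\phi$ contains a small vector. Furthermore, every pivot satisfies $|f(v_i)|\le6\max(1,|\mu|^{1/2})$, and in the non-archimedean case the factor $6$ may be omitted.
\end{proposition}

\begin{proof}
The function $f$ takes only finitely many values on the walk, so the first assertion follows from Lemma \ref{escape}(1). If $v_i$ is large, it follows that $v_{i-1}$ and $v_{i-1}+v_i$ are small. With $x=f(v_i)$, equation (\ref{vertex}) then gives $|x|^2\le4|x|+8+|\mu|$ in the archimedean case, and $|x|^2\le\max(|x|,|\mu|)$ otherwise. These imply the stated bounds.
\end{proof}

\begin{corollary}\label{fixcurve}
If $\phi$ is hyperbolic, then $\mu$ is non-constant on every irreducible curve in $\Fix(\phi)$. In particular $\dim\Fix(\phi)\le1$.
\end{corollary}

\begin{proof}
Suppose that $\mu$ is constant on such a curve $Z$. The coordinates of $\CC^3$ define a $\phi$-invariant trace function $f$ with values in $\CC(Z)$. Choose a non-archimedean absolute value, trivial on $\CC$, for which some coordinate exceeds $1$. By Proposition \ref{smallend}, $f(v_0)$ and $f(v_1)$ lie in the valuation ring. By (\ref{vertex}) so does $f(v_0+v_1)$, and hence so does every value of $f$. This is a contradiction.
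\end{proof}

\section{Long runs}\label{runs}

The aim of this section is to bound the lengths of the runs. Throughout Sections \ref{runs} and \ref{cycles}, $\phi$ is hyperbolic and $f$ is a $\phi$-invariant trace function with values in a number field of degree at most $D$. It is assumed that no value of $f$ on a vector of the walk is a torsion trace. I will write
$$H=1+h(\mu)\qquad\text{and}\qquad f(v_i)=\lambda_i+\lambda_i^{-1}.$$

\begin{lemma}\label{pivotheights}
There is an absolute constant $C$ such that the coordinates of every $Q_i$ have height at most $CH$, and
$$n_ih(\lambda_i)\le CH,\qquad n_i\le CD^2H.$$
\end{lemma}

\begin{proof}
Summing the bounds of Proposition \ref{smallend} over all places gives $h(f(v_i))\le\frac12h(\mu)+\log6$. The third coordinate of $Q_i$ is a root of the monic quadratic (\ref{vertex}), so the first assertion follows.

Apply \ref{fans} with $(u,v)=(v_{i-1},v_i)$, and write $n=n_i$ and $\lambda=\lambda_i$. Since $0$ is a torsion trace, we have $A+B=y_0\ne0$. After inverting $\lambda$ if necessary, we may assume that $A\ne0$. Now $A$ is a root of $X^2-y_0X+AB$, and $A\lambda^n$ is a root of $X^2-y_nX+AB$. The numbers $y_0=f(v_{i-1})$ and $y_n=f(v_{i+1})$ have height at most $CH$, and by (\ref{AB}) so does $AB$. Hence $nh(\lambda)\le h(A)+h(A\lambda^n)\le CH$, after enlarging $C$. The last assertion follows from (\ref{dob}), as $\lambda$ has degree at most $2D$.
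\end{proof}

\begin{para}\label{badplace}
For the rest of Sections \ref{runs} and \ref{cycles}, assume also that the values of $f$ are $S$-integers. The letter $C$ will denote positive constants that depend only on $D$ and $S$ and may change from line to line. ``For $H$ large'' will mean for $H$ exceeding such a constant.

For $H$ large, (\ref{oneplace}) lets us fix an absolute value over $S\cup\{\infty\}$ such that
\begin{equation}\label{Omega}
\Omega:=|\mu|^{1/2}\ge e^{H/C}.
\end{equation}
The words ``small'' and ``large'', applied to vectors, will refer to this absolute value.
\end{para}

\begin{proposition}\label{boundedruns}
There is a constant $n_*$, depending only on $D$ and $S$, such that $n_i\le n_*$ for all $i$.
\end{proposition}

\begin{proof}
Write $n=n_i$, $\lambda=\lambda_i$ and $x=f(v_i)$, and set $y_m=f(v_{i-1}+mv_i)$. By Lemma \ref{pivotheights} we have $n\le CH$, so we may assume that $H$ is large. I claim that
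\begin{equation}\label{runclaim}
\log\Omega\le C(1+h(\lambda))\log(n+2).
\end{equation}

Suppose first that $v_i$ is large. Then $|y_0|,|y_1|\le\omega$ by Proposition \ref{smallend}, and (\ref{vertex}) gives $\Omega^2\le5|x|^2$. In this case (\ref{runclaim}) follows from Liouville's inequality.

Now suppose that $v_i$ is small. Apply Proposition \ref{smallend} to the rungs just before and just after the run. It gives $m\in\{-1,0\}$ and $m'\in\{n,n+1\}$ with $|y_m|,|y_{m'}|\le2$. Set $k=m'-m$, $\nu=\lambda^k$ and $\delta=|\nu-\nu^{-1}|$. Then $|\nu|\le\delta+1$ and $|\nu+\nu^{-1}|\le\delta+2$. By (\ref{twoends}) and (\ref{AB}),
$$(\Omega^2-4)\delta^2\le|\mu-x^2|\,\delta^2\le|x^2-4|\bigl(8+4(\delta+2)\bigr)\le128+32\delta.$$
For $\Omega\ge20$ this forces $\delta\le13/\Omega$, and so $|\lambda^{2k}-1|\le26/\Omega$. As $1\le k\le n+2$, Proposition \ref{baker} gives (\ref{runclaim}).

Combining (\ref{runclaim}) with (\ref{Omega}) and Lemma \ref{pivotheights}, we obtain
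$$H\le CH\,\frac{\log(n+2)}n+C\log(n+2).$$
Since $n\le CH$, the last term is at most $H/2$ for $H$ large. Then $n\le2C\log(n+2)$, which bounds $n$.
\end{proof}

\begin{corollary}\label{allheights}
The coordinates of every $P_t$ have height at most $CH$.
\end{corollary}

\begin{proof}
Each $P_t$ is obtained from some $Q_i$ by at most $n_*$ applications of $\cL$ or $\cR$, possibly after interchanging the first two coordinates.
\end{proof}

\section{Cycles of $S$-integral triples}\label{cycles}

This section establishes Theorem B of the Introduction. A cycle as in that theorem is the sequence of triples of a $\phi$-invariant trace function along the walk of $\phi$, where $\phi$ is the corresponding word in $L$ and $R$. So Theorem B may be restated as follows.

\begin{theorem}\label{thmB}
Let $\phi\in\SL(\ZZ)$ be hyperbolic. Let $f$ be a $\phi$-invariant trace function whose values are $S$-integers in a number field of degree at most $D$, and whose values on the walk of $\phi$ are not torsion traces. Then the set $\{P_t:t\in\ZZ\}$ has at most $N$ elements, where $N$ depends only on $D$ and $S$.
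\end{theorem}

\begin{proof}
When $H$ is bounded, the assertion follows from Corollary \ref{allheights} and Northcott's theorem. So assume that $H$ is large, and use the absolute value of \ref{badplace}.

By Proposition \ref{smallend} we can define small vectors $u_0,u_1,\ldots$ as follows. Let $u_0$ be a small vector of rung $0$. Given $u_{j-1}$, let $t_j$ be the index of the last rung that contains it, and let $u_j$ be a small vector of rung $t_j+1$. If rung $t_j$ is $\{u_{j-1},b\}$, then $u_j$ is $b$ or $u_{j-1}+b$. Hence $(u_{j-1},u_j)$ is a basis. By Proposition \ref{boundedruns},
\begin{equation}\label{gaps}
t_j<t_{j+1}\le t_j+n_*+1.
\end{equation}
It follows that $u_{j+1}=\pm(u_{j-1}+m_ju_j)$ with $|m_j|\le C$. We have $m_j\ne0$, because a replaced vector never returns.

Set $x_j=f(u_j)$ and $z_j=f(u_{j-1}+u_j)$, and fix a square root $\sigma$ of $\mu$. Then $|x_j|\le2$ and $|\sigma|=\Omega$. By (\ref{vertex}) and (\ref{cheb}),
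\begin{gather}
z_j^2-x_{j-1}x_jz_j+x_{j-1}^2+x_j^2=\sigma^2,\label{quad}\\
x_{j+1}=U_{m_j}(x_j)\,z_j-U_{m_j-1}(x_j)\,x_{j-1}.\label{lin}
\end{gather}
From (\ref{quad}) we get $|z_j^2-\sigma^2|\le4|z_j|+8$. For $H$ large this gives $\Omega/2\le|z_j|\le2\Omega$ and $|z_j-\sigma|\,|z_j+\sigma|\le9\Omega$. Since $|2\sigma|\ge\Omega/2$, one of the two factors is at least $\Omega/4$. So there is a sign $\epsilon_j$ with
$$|z_j-\epsilon_j\sigma|\le36.$$
From (\ref{lin}) we get $|U_{m_j}(x_j)|\le C/\Omega$. Only finitely many polynomials $U_{m_j}$ occur, and their roots are simple. The field generated by these roots has only finitely many places over $S\cup\{\infty\}$. Hence, for $H$ large, $U_{m_j}$ has a root $r_j$ with
$$|x_j-r_j|\le C/\Omega,\qquad|U_{m_j}'(r_j)|\ge1/C.$$
Call $(m_j,r_j,\epsilon_j)$ the {\it label} of the index $j\ge1$. There are at most $C$ labels.

\begin{claim}\label{contraction}
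Suppose that $j$ and $k$ have the same label, and set $\delta=\max_{|i|\le1}|x_{j+i}-x_{k+i}|$. Then $|x_j-x_k|\le C\delta/\Omega$, and $|z_j-z_k|\le C(|x_{j-1}-x_{k-1}|+|x_j-x_k|)$.
\end{claim}

To prove this, subtract the two instances of (\ref{quad}):
$$(z_j-z_k)(z_j+z_k-x_{j-1}x_j)=(x_{j-1}x_j-x_{k-1}x_k)z_k-(x_{j-1}^2-x_{k-1}^2)-(x_j^2-x_k^2).$$
As $\epsilon_j=\epsilon_k$, the second factor on the left has absolute value at least $\Omega/4$. This gives the bound for $|z_j-z_k|$. Next write $U=U_{m_j}=U_{m_k}$. Subtracting the two instances of (\ref{lin}), and using the bound just proved, gives
$$|z_j|\,|U(x_j)-U(x_k)|\le C\delta.$$
The polynomial $(U(X)-U(Y))/(X-Y)$ takes the value $U'(r_j)$ at $(r_j,r_j)$. So for $H$ large we have $|U(x_j)-U(x_k)|\ge|x_j-x_k|/C$. This proves \ref{contraction}.

\begin{claim}\label{determined}
There is a positive integer $J$, depending only on $D$ and $S$, with the following property. If $j,k>J$, and $j+i$ and $k+i$ have the same label whenever $|i|\le J$, then $(x_{j-1},x_j,z_j)=(x_{k-1},x_k,z_k)$.
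\end{claim}

Indeed, set $\delta_i=|x_{j+i}-x_{k+i}|$, so that $\delta_i\le4$ for $|i|\le J+1$. For $H$ large, \ref{contraction} gives $\delta_i\le\Omega^{-1/2}\max(\delta_{i-1},\delta_i,\delta_{i+1})$ when $|i|\le J$. By induction on $e$ we have $\delta_i\le4\Omega^{-e/2}$ when $|i|\le J+1-e$. In view of (\ref{Omega}),
$$\max(\delta_{-1},\delta_0)\le4\exp(-JH/C).$$
On the other hand, by Corollary \ref{allheights} and Liouville's inequality, each $\delta_i$ is either $0$ or at least $\exp(-CH)$. For a suitable $J$ it follows that $\delta_{-1}=\delta_0=0$. Then $z_j=z_k$ by \ref{contraction}, and \ref{determined} is proved.

Thus the triples of $f$ in the bases $(u_{j-1},u_j)$, for $j>J$, take at most $C^{2J+1}$ values. Every $t\ge t_{J+1}$ satisfies $t_j\le t<t_{j+1}$ for some $j>J$. By (\ref{gaps}), the basis $(a_t,b_t)$ is then obtained from $(u_{j-1},u_j)$ by one of at most $C$ matrices. This bounds the number of values of $P_t$ for $t\ge t_{J+1}$. Since the sequence $(P_t)$ is periodic, the theorem follows.
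\end{proof}

\begin{corollary}\label{subgroups}
Given $D$ and $S$, there is a finite collection of finitely generated subgroups of $\SL(\ZZ)$ with the following property. If $\phi$ and $f$ are as in Theorem \ref{thmB}, and $(a_0,b_0)$ is the standard basis, then some group $\Theta$ in the collection contains $\phi$ and fixes $f$.
\end{corollary}

\begin{proof}
Form a graph whose vertices are the distinct triples $P_t$, with an edge from $P_t$ to $P_{t+1}$ marked by the corresponding letter $L$ or $R$. A closed edge path at $P_0$ spells a word $g$ in $L^{\pm1}$ and $R^{\pm1}$. The triple of $f$ in the basis $(a_0,b_0)g$ is $P_0$, so $f\circ g=f$.

The graph is connected and has at most $N$ vertices, so its fundamental group is generated by loops of length less than $2N$. Let $\Theta$ be generated by $-I$ and the words that these loops spell. Then $\Theta$ fixes $f$. It contains $\phi$, since one period of the walk spells $\pm\phi$. There are only finitely many possibilities for its generating set.
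\end{proof}

\section{Unfilled bundles}\label{unfilled}

This section contains the proof of Theorem C. It uses Section \ref{walks} and Lemma \ref{pivotheights}, and is not needed for Theorem A. Let $M$ be a hyperbolic once-punctured torus bundle with primitive monodromy $\phi$ of length $\ell$, and let $f=f_M$. The image of $c$ is parabolic and the representation is irreducible, so $\mu=0$. In this section $C$ denotes absolute constants, and $\CC^3$ carries the maximum norm.

\begin{lemma}\label{distinct}
The triples $P_0,\ldots,P_{\ell-1}$ are distinct.
\end{lemma}

\begin{proof}
Suppose that $P_t=P_{t'}$ with $t<t'$. The element $\psi\in\SL(\ZZ)$ carrying $(a_t,b_t)$ to $(a_{t'},b_{t'})$ has infinite order and fixes $f$. Irreducible representations with the same character are conjugate, so a lift of $\psi$ to $\cA$ is induced by an element of the normalizer of $\Delta$. By \ref{bundles}, a positive power of this element lies in $\Gamma$. Since $F$ injects into $\Gamma$, a positive power of $\psi$ is a power of $\phi$. Hence $\psi$ commutes with $\phi$, and primitivity gives $\psi=\pm\phi^m$ for some $m$. Rung $t'$ therefore agrees up to sign with rung $t+m\ell$, and so $t'=t+m\ell$.
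\end{proof}

By (\ref{cheb}) we have $Q_{i+1}=\Phi_{n_i}(Q_i)$, where
$$\Phi_n(y_0,x,y_1)=(x,\;U_n(x)y_1-U_{n-1}(x)y_0,\;U_{n+1}(x)y_1-U_n(x)y_0).$$
The inverse of $\Phi_n$ is given by similar formulas involving the $U_m(x)$ with $|m|\le n+1$. Both maps have degree at most $n+1$.

\begin{lemma}\label{lipschitz}
The points $Q_i$ lie in a bounded subset of $\CC^3$ that is independent of $M$. With $n=n_i$, we have $|T_k(x')|\le C$ whenever $0\le k\le n$ and $|x'-f(v_i)|\le n^{-2}$. The maps $\Phi_n$ and $\Phi_n^{-1}$ are $Cn^3$-Lipschitz on the balls of radius $n^{-2}/2$ about $Q_i$ and $Q_{i+1}$ respectively.
\end{lemma}

\begin{proof}
Proposition \ref{smallend} gives $|f(v_i)|\le6$, and the first assertion follows from (\ref{vertex}).

Let $x=f(v_i)$ and $\lambda=\lambda_i$. Lift $(v_i,v_{i-1})$ to a basis $(\gamma,\gamma')$ of $F$, and let $c'$ be the commutator of this basis. In the holonomy representation $c'$ has trace $-2$, and the trace identities show that the commutator of $c'$ and $\gamma$ has trace $4x^2+2$. J\o rgensen's inequality \cite{Jor} says that $|(\trace X)^2-4|+|\trace[X,Y]-2|\ge1$ when $X$ and $Y$ generate a non-elementary discrete group. It gives $|x|\ge1/2$.

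In the notation of \ref{fans}, with $(u,v)=(v_{i-1},v_i)$, equation (\ref{AB}) now gives $|AB|\ge1/160$. Since $|A+B|\le6$ and $|A\lambda^n+B\lambda^{-n}|\le6$, both $|A|$ and $|A\lambda^n|$ are within a bounded factor of $|AB|^{1/2}$. Hence $|\lambda|^{\pm n}\le C$.

Suppose that $x'=\lambda'+1/\lambda'$ and $|x'-x|\le n^{-2}$. The identity $(\lambda'-\lambda)(\lambda'-\lambda^{-1})=(x'-x)\lambda'$ shows that $\lambda'$ is within $C/n$ of $\lambda$ or $\lambda^{-1}$. The same holds for $1/\lambda'$. So $|\lambda'|^m\le C$ for $|m|\le n+1$. In that range it follows that $|T_m(x')|\le C$ and $|U_m(x')|\le Cn$. The Lipschitz bounds follow from Cauchy's estimates.
\end{proof}

\begin{theorem}\label{thmC}
If the trace field of $M$ has degree $D$, then $\ell\le D^\kappa$, where $\kappa$ is an absolute constant.
\end{theorem}

\begin{proof}
The trace field is not real, so $D\ge2$. By Lemma \ref{pivotheights} we have $n_i\le CD^2$ and $n_ih(\lambda_i)\le C$. Each $Q_i$ is one of the $P_t$, up to the order of its first two coordinates. By Lemma \ref{distinct} it therefore suffices to bound the number of distinct $Q_i$ by a fixed power of $D$.

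Let $W\ge D$ be a parameter. It will be chosen at the end, and the constants $C$ do not depend on it. For each $i$, let $\alpha$ and $\beta$ be the least integers such that
$$\prod_{j=i-\alpha}^{i-3}(n_j+1)\ge W\qquad\text{and}\qquad\prod_{j=i+3}^{i+\beta}(n_j+1)\ge W.$$
Call $[i-\alpha,i+\beta]$ the {\it window} of $i$, and call the sequence $(n_{i+j})_{-\alpha\le j\le\beta}$ the {\it pattern} of $i$. The product of the $n_j+1$ over the window is at most $W^2(CD^2)^7\le W^C$. In particular the window has at most $C\log W$ elements. An easy induction shows that at most $Y^2$ finite sequences of integers $\ge2$ have product at most $Y$. So there are at most $W^C$ patterns.

Fix a pattern. For $-\alpha\le j\le\beta$ there is an integer polynomial $X_j$ on $\CC^3$, of degree at most $W^C$, which expresses the value of a trace function on $v_{i+j}$ in terms of its triple in the basis $(v_{i-1},v_i)$, for every $i$ with this pattern. Call the polynomials
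$$\prod_{j=-\alpha}^\beta T_{k_j}(X_j)\qquad(0\le k_j\le n_{i+j})$$
{\it basic}, and let $V$ be their complex span. There are at most $W^C$ basic polynomials, and their degrees are at most $W^C$. Applying Lemma \ref{lipschitz} along the window, we find a radius $\varrho=W^{-C}$ such that every basic polynomial is bounded by $W^C$ on the ball of radius $\varrho$ about each $Q_i$ with the given pattern.

Divide these points $Q_i$ into at most $W^C$ {\it clusters} of diameter at most $\varrho/2$. Fix a cluster, and let $r$ be the rank of the map that evaluates elements of $V$ on it.

\begin{claim}\label{rank}
We have $r\le(CD\log W)^3$.
\end{claim}

To see this, choose basic polynomials $g_1,\ldots,g_r$ and points $Z_1,\ldots,Z_r$ of the cluster such that $d=\det(g_a(Z_b))$ is non-zero. The polynomial
$$d(\zeta)=\det\bigl(g_a(Z_1+\zeta(Z_b-Z_1))\bigr)$$
is bounded by $r!\,W^{Cr}$ for $|\zeta|\le2$. Expand each $g_a$ about $Z_1$. A term of the determinant vanishes unless it uses $r$ distinct monomials in three variables, and at least $r/2$ of these have degree at least $(r/2)^{1/3}-1$. So $d(\zeta)$ vanishes at $0$ to order at least $(r/2)^{4/3}-r/2$. As $r\le W^C$, the Schwarz lemma gives
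$$\log|d|\le Cr\log W-(r/2)^{4/3}\log2.$$
On the other hand, at any absolute value, the entries in the column belonging to $Q_i$ are bounded by the product of the numbers $\omega\max(|\lambda_j|,|\lambda_j|^{-1})^{n_j}$ over the window of $i$. Since $n_jh(\lambda_j)\le C$, summing over all places gives $h(d)\le\log r!+Cr\log W$. The number $d$ lies in the trace field, so Liouville's inequality gives $\log|d|\ge-CDr\log W$. Comparing the two estimates proves \ref{rank}.

\begin{claim}\label{zeroestimate}
If $Z$ is an irreducible curve in the surface $\mu=0$, then the restrictions to $Z$ of the elements of $V$ form a space of dimension at least $W^{1/2}$.
\end{claim}

Fix an index $i$ with the given pattern. Let $g$ be the trace function over $\CC(Z)$ whose triple in the basis $(v_{i-1},v_i)$ consists of the coordinate functions. Choose a non-archimedean absolute value, trivial on $\CC$, for which some coordinate exceeds $1$. No basis consists of two small vectors, for otherwise (\ref{vertex}) would put every value of $g$ in the valuation ring. So $v_k$ is large for some $k\in\{i,i+1\}$, and one of $v_{k-1}$ and $v_{k-1}+v_k$ is large as well. Lemma \ref{escape} therefore applies to a rung of the $k$-th run.

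Set $e_j=\log|g(v_j)|$. Suppose that the direction given by the lemma is the forward one. Then for $j\ge i+3$ we have $e_{j-1},e_j>0$ and $e_{j+1}=e_{j-1}+n_je_j$. Hence $e_{j+2}>(n_j+1)e_j$. It follows that the sums $\sum k_je_j$ with $0\le k_j\le n_j$, taken over the indices $j\in[i+3,i+\beta]$ of one fixed parity, are all distinct. For one of the two parities there are at least $W^{1/2}$ such sums. Since $\log|T_m(g(v_j))|=me_j$ for $m\ge0$, we obtain at least $W^{1/2}$ basic polynomials whose restrictions to $Z$ have distinct non-zero absolute values. These restrictions are linearly independent over $\CC$. In the backward direction we have $e_{j-1}=e_{j+1}+n_je_j$ for $j\le i-3$, and the same argument applies to $[i-\alpha,i-3]$. This proves \ref{zeroestimate}.

Now take $W=D^{\kappa_0}$, where the absolute constant $\kappa_0$ is so large that $W^{1/2}$ exceeds the bound in \ref{rank} for all $D\ge2$. The elements of $V$ that vanish on the cluster form a subspace of codimension $r<W^{1/2}$. By \ref{zeroestimate}, their common zero set in the surface $\mu=0$ contains no curve. It is therefore finite, and by B\'ezout's theorem it has at most $W^C$ points. It contains the cluster. Multiplying by the numbers of clusters and of patterns, we find that there are at most $W^C=D^{C\kappa_0}$ distinct points $Q_i$.
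\end{proof}

\section{Character curves and peripheral eigenvalues}\label{curves}

This section prepares the second step in the proof of Theorem A. Two published results are needed.

\begin{theorem}[Cooper, Culler, Gillet, Long and Shalen {\cite[Section 5]{CCGLS}}]\label{rootofunity}
Let $M$ be a compact, orientable, irreducible $3$-manifold bounded by an incompressible torus, and let $\alpha,\beta$ be a peripheral basis. Suppose that, at an ideal point of a curve of $\SL(\CC)$-characters of $\pi_1(M)$, the trace of $\beta$ has a pole and the trace of $\alpha$ is finite. Then the value there of the trace of $\alpha$ is a torsion trace.
\end{theorem}

\begin{theorem}[Bombieri, Masser and Zannier {\cite[Theorem 1]{BMZ}}]\label{bmz}
Let $g_1,\ldots,g_r$ be non-zero rational functions on an irreducible curve over $\Qbar$ that are multiplicatively independent modulo constants. Then the heights $h(g_i(P))$ are bounded as $P$ ranges over the algebraic points at which $g_1(P),\ldots,g_r(P)$ are finite, non-zero and multiplicatively dependent.
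\end{theorem}

(For $r=1$ this only says that roots of unity have height $0$.)

\begin{para}\label{units}
Let $\Theta\le\SL(\ZZ)$ be a finitely generated group containing a hyperbolic element. Its preimage $\widetilde\Theta$ in $\cA$ is finitely generated. Let $Z\subset\CC^3$ be an irreducible curve, defined over $\Qbar$, all of whose points are fixed by $\Theta$. By Corollary \ref{fixcurve}, $\mu$ is non-constant on $Z$.

Over a suitable finite extension $E$ of $\Qbar(Z)$ there is a representation $\rho:F\to\SL(E)$ whose triple in the standard basis consists of the coordinate functions, and for which $\rho(c)=\diag(w,w^{-1})$. We have $\mu=2+w+w^{-1}$. So $w$ is non-constant and $\rho$ is absolutely irreducible.

For $\theta\in\widetilde\Theta$, the representations $\rho\circ\theta$ and $\rho$ have the same character. Hence there is a unique $J_\theta\in\PGL(E)$ with $\rho\circ\theta=J_\theta\,\rho\,J_\theta^{-1}$. Since $\theta(c)=c$, the element $J_\theta$ is represented by a matrix $\diag(\tau(\theta),1)$. By uniqueness, $\tau:\widetilde\Theta\to E^\times$ is a homomorphism. Its image $\cU$ is a finitely generated abelian group. It contains $w^2$, which is the image of conjugation by $c$.
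\end{para}

\begin{lemma}\label{constants}
Every constant in $\cU$ is a root of unity.
\end{lemma}

\begin{proof}
Suppose that $\tau(\theta)=\zeta^2$ with $\zeta\in\Qbar$. Sending $s$ to $\diag(\zeta,\zeta^{-1})$ extends $\rho$ to $G_\theta$. This gives a curve of characters of $\pi_1(M_\theta)$ on which the trace of $s$ is the constant $\zeta+\zeta^{-1}$. The trace of $c$ is non-constant, and so has a pole at some ideal point. By Theorem \ref{rootofunity}, $\zeta$ is a root of unity.
\end{proof}

\begin{proposition}\label{oncurve}
Let $\Theta$ and $Z$ be as in \ref{units}, and let $D$ be a positive integer. Then only finitely many points of $Z$ have the form $f_M$, where $M$ is a closed hyperbolic Dehn filling of some $M_\theta$ with $\theta\in\widetilde\Theta$, and the trace field of $M$ has degree at most $D$.
\end{proposition}

\begin{proof}
Let $\widetilde Z$ be the smooth projective curve with function field $E$. Remove finitely many points, so that the entries of $\rho$ are regular and the elements of $\cU$ are regular and non-vanishing on the remaining curve $\widetilde Z_0$. This is possible because $\cU$ is finitely generated. All but finitely many points of $Z$ lie under points of $\widetilde Z_0$.

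Suppose that $P\in\widetilde Z_0$ lies over $f_M$, where $\pi_1(M)$ is obtained from $G_\theta$ by adding the relation $s^pc^q=1$. After a conjugation, the chosen lift of the holonomy of $M$ agrees on $F$ with the specialization $\rho_P$. As $\rho_P$ is irreducible, the holonomy sends $s$ to $J_\theta(P)$. So the function
$$u=\tau(\theta)^pw^{2q}\in\cU$$
satisfies $u(P)=1$. I claim:

\begin{claim}\label{nonconstant}
The function $u$ is not constant.
\end{claim}

Otherwise $u=1$ identically. Then for every complex point $P'$ of $\widetilde Z_0$, the pair $\rho_{P'}$, $J_\theta(P')$ defines a homomorphism $\pi_1(M)\to\PGL(\CC)$. This is a deformation of the holonomy along which the conjugacy invariant $w^2+w^{-2}$ of the image of $c$ is not locally constant. But by Weil's local rigidity theorem \cite{Weil}, every homomorphism close enough to the holonomy of a closed hyperbolic $3$-manifold is conjugate to it. This proves \ref{nonconstant}.

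Write $\cU$ as the product of a finite group and a free abelian group with basis $g_1,\ldots,g_r$. By Lemma \ref{constants}, the $g_i$ are multiplicatively independent modulo constants. By \ref{nonconstant} and the equation $u(P)=1$, their values at $P$ are multiplicatively dependent. Theorem \ref{bmz} now bounds the heights $h(g_i(P))$ independently of $M$. Since $w^2\in\cU$, it also bounds $h(w(P))$ and hence $h(\mu(P))$. As $\mu(P)$ has degree at most $D$, it takes only finitely many values. Each of these is taken at only finitely many points of $Z$.
\end{proof}

\section{Trace fields of Dehn fillings}\label{final}

The two steps can now be combined to give Theorem A of the Introduction.

\begin{theorem}\label{thmA}
Let $D$ be a positive integer and $S$ a finite set of primes. Up to isometry, only finitely many closed hyperbolic Dehn fillings of orientable once-punctured torus bundles have $S$-integral traces and a trace field of degree at most $D$.
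\end{theorem}

\begin{proof}
Let $M=\HH^3/\Gamma$ be such a manifold, and use the notation of \ref{bundles}. After conjugating $\theta$ in $\cA$, we may assume that the walk of the monodromy $\phi$ starts at the standard basis.

We have $p\ne0$, since otherwise the image of $c$ would be trivial and $\Delta$ would be abelian. So $\Delta$ has finite index in $\Gamma$, and hence in its normalizer. The point $f_M$ determines $\Delta$ up to conjugacy, and $\Gamma$ lies between $\Delta$ and its normalizer. Thus a given point of $\CC^3$ arises as $f_M$ for only finitely many $M$. It remains to show that only finitely many points arise.

By \ref{bundles}, the pair $\phi$, $f_M$ satisfies the hypotheses of Theorem \ref{thmB}. By Corollary \ref{subgroups}, one of finitely many finitely generated groups $\Theta$ contains $\phi$ and fixes $f_M$. Suppose that infinitely many distinct points $f_M$ were associated with the same $\Theta$. These points are algebraic, so their Zariski closure is defined over $\Qbar$. It is fixed pointwise by $\Theta$, and so has dimension $1$ by Corollary \ref{fixcurve}. One of its components is then a curve $Z$ as in \ref{units} that contains infinitely many of the points. This contradicts Proposition \ref{oncurve}.
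\end{proof}

\begin{corollary}\label{nonhaken}
For each $D$, only finitely many closed, hyperbolic, non-Haken Dehn fillings of orientable once-punctured torus bundles have trace field of degree at most $D$. The same holds for the closed hyperbolic fillings along slopes $s^pc^q$ with $|p|\notin\{1,2,4\}$.
\end{corollary}

\begin{proof}
By a theorem of Bass \cite[Section 5.2]{MR}, a closed, orientable, non-Haken hyperbolic $3$-manifold has integral traces. So the first assertion follows from Theorem \ref{thmA} with $S=\emptyset$.

By the classification in \cite{FH} and \cite{CJR}, a once-punctured torus bundle with hyperbolic monodromy contains no closed essential surface, and each of its boundary slopes other than that of the fibre has $|p|\in\{1,2,4\}$. A hyperbolic filling along any other slope is therefore non-Haken.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} A. Baker and G. W\"ustholz, Logarithmic forms and group varieties, {\it J. Reine Angew. Math.} 442 (1993), 19--62.

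\bibitem{Ben} R. L. Benedetto, Preperiodic points of polynomials over global fields, {\it J. Reine Angew. Math.} 608 (2007), 123--153.

\bibitem{BS} I. Biringer and J. Souto, A finiteness theorem for hyperbolic $3$-manifolds, {\it J. London Math. Soc.} 84 (2011), 227--242.

\bibitem{BG} E. Bombieri and W. Gubler, {\it Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{BMZ} E. Bombieri, D. Masser and U. Zannier, Intersecting a curve with algebraic subgroups of multiplicative groups, {\it Internat. Math. Res. Notices} 1999, no. 20, 1119--1140.

\bibitem{BP} E. Bombieri and J. Pila, The number of integral points on arcs and ovals, {\it Duke Math. J.} 59 (1989), 337--357.

\bibitem{Bow} B. H. Bowditch, Markoff triples and quasifuchsian groups, {\it Proc. London Math. Soc.} 77 (1998), 697--736.

\bibitem{BMR} B. H. Bowditch, C. Maclachlan and A. W. Reid, Arithmetic hyperbolic surface bundles, {\it Math. Ann.} 302 (1995), 31--60.

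\bibitem{CLM} T. Cheetham-West, H. Lee and N. Miller, Finiteness of closed arithmetic hyperbolic surface bundles, arXiv:2609.28188.

\bibitem{CCGLS} D. Cooper, M. Culler, H. Gillet, D. D. Long and P. B. Shalen, Plane curves associated to character varieties of $3$-manifolds, {\it Invent. Math.} 118 (1994), 47--84.

\bibitem{CJR} M. Culler, W. Jaco and H. Rubinstein, Incompressible surfaces in once-punctured torus bundles, {\it Proc. London Math. Soc.} 45 (1982), 385--419.

\bibitem{CS} M. Culler and P. B. Shalen, Varieties of group representations and splittings of $3$-manifolds, {\it Ann. of Math.} 117 (1983), 109--146.

\bibitem{Dob} E. Dobrowolski, On a question of Lehmer and the number of irreducible factors of a polynomial, {\it Acta Arith.} 34 (1979), 391--401.

\bibitem{FH} W. Floyd and A. Hatcher, Incompressible surfaces in punctured-torus bundles, {\it Topology Appl.} 13 (1982), 263--282.

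\bibitem{Ing} P. Ingram, Canonical heights for H\'enon maps, {\it Proc. London Math. Soc.} 108 (2014), 780--808.

\bibitem{Jeon} B. Jeon, Hyperbolic $3$-manifolds of bounded volume and trace field degree II, arXiv:1409.2069.

\bibitem{Jor} T. J\o rgensen, On discrete groups of M\"obius transformations, {\it Amer. J. Math.} 98 (1976), 739--749.

\bibitem{LR} D. D. Long and A. W. Reid, Integral points on character varieties, {\it Math. Ann.} 325 (2003), 299--321.

\bibitem{MR} C. Maclachlan and A. W. Reid, {\it The Arithmetic of Hyperbolic $3$-Manifolds}, Springer, 2003.

\bibitem{Mas} D. W. Masser, Counting points of small height on elliptic curves, {\it Bull. Soc. Math. France} 117 (1989), 247--265.

\bibitem{MS} P. Morton and J. H. Silverman, Rational periodic points of rational functions, {\it Internat. Math. Res. Notices} 1994, no. 2, 97--110.

\bibitem{Shalen} P. B. Shalen, Margulis numbers and number fields, arXiv preprint, 2009.

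\bibitem{TWZ} S. P. Tan, Y. L. Wong and Y. Zhang, Generalized Markoff maps and McShane's identity, {\it Adv. Math.} 217 (2008), 761--813.

\bibitem{Weil} A. Weil, On discrete subgroups of Lie groups II, {\it Ann. of Math.} 75 (1962), 578--602.

\bibitem{Zev} M. Zevenbergen, Arithmetic hyperbolic manifolds with bounded rank, arXiv:2610.18841.

\end{thebibliography}

\end{document}
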